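\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}

\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{remark}{Remark}[theorem]
\newtheorem*{remark*}{Remark}

\title{Concave partitions and integrally closed monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of concave partitions of $n$, that is, of integrally closed monomial ideals of colength $n$ in two variables, is determined up to a polynomial factor. This settles the growth problem studied by Snellman and Paulsen, and shows that a typical concave partition follows a hyperbola. The size of the remainder gives a criterion for the Riemann Hypothesis. In $d$ variables, the logarithm of the number of such ideals is shown to be of order $(n\log^2 n)^{(d-1)/(d+1)}$.
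\end{abstract}

\maketitle

\section{Introduction}

In 1918, Hardy and Ramanujan \cite{HR} proved that $n$ has $\exp[\pi\sqrt{2n/3}\,(1+o(1))]$ partitions. Through Young diagrams, this also counts the monomial ideals of colength $n$ in two variables. Twenty years later, Zariski \cite{Za} developed the theory of the \emph{integrally closed} ideals. A monomial ideal is integrally closed exactly when its exponents are all the lattice points of a convex set \cite[\S1.4]{HS}. We write $p_d(n)$ for the number of integrally closed monomial ideals of colength $n$ in $d$ variables, and $p(n)=p_2(n)$.

In 2003, Snellman and Paulsen \cite{SP} called the partitions counted by $p(n)$ \emph{concave}, took up the problem of the growth of $p(n)$, and studied the associated generating functions. Partitions with nonnegative second differences are concave, and they are equinumerous with partitions into triangular numbers. Together with \cite{HR}, this gives $n^{1/3}\ll\log p(n)\ll n^{1/2}$. Recently, Balog and B\'ar\'any \cite{BB} showed that the integer hull of $\{xy\geq T\}$ has a number of vertices of order $T^{1/3}\log T$. By deleting subsets of these vertices one can raise the lower bound to $n^{1/3}(\log n)^{2/3}$. We know of no earlier matching upper bound, and of no earlier determination of the order of $\log p_d(n)$ for $d\geq3$.

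A concave partition is bounded by a convex lattice chain, its Newton boundary. Much is known about chains whose \emph{endpoints} are prescribed. B\'ar\'any \cite{Ba}, Vershik \cite{Ve} and Sina\u{\i} \cite{Si} found
\begin{enumerate}[\quad\bfseries (a)]
\item an equivalent of the logarithm of their number;
\item the number of edges of a typical chain;
\item its limit shape, which is parabolic.
\end{enumerate}
Bureaux and Enriquez \cite{BE} then showed that a further constraint can be imposed by adding a parameter to Sina\u{\i}'s Gibbs measure. They evaluate the partition function by a Mellin transform, calibrate the parameters, and come back to the counting problem by a local limit theorem. Their analysis brings in the zeros of $\zeta$, as does that of digitally convex polyominoes in \cite{BDJM}. In \cite{BE2} they turn this into a criterion for the Riemann Hypothesis.

Concave partitions differ from these chains in two respects. Their size is a quadratic function of the edges, so that the natural Gibbs measure is not a product measure. Moreover, the continuous problem is invariant under the maps $(x,y)\mapsto(tx,y/t)$, and the entropy is spread over an unbounded number of scales. We deal with both points by extending the scheme of \cite{BE}: the parameter which we add and calibrate is a whole function.

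\subsection{Main results}

We obtain the counterparts of \textbf{(a)}, \textbf{(b)} and \textbf{(c)}. The next statement collects consequences of Theorems~\ref{thm:count}, \ref{thm:shape} and~\ref{thm:dim}.

\begin{theorem*}
As $n$ tends to infinity,
\[
\log p(n)\sim\Bigl(\frac{9\,\zeta(3)}{\pi^2}\Bigr)^{1/3}n^{1/3}(\log n)^{2/3}.
\]
The Newton boundary of a typical concave partition of $n$ has about $(n\log^2n/(3\pi^2\zeta(3)^2))^{1/3}$ edges. Away from the axes, it follows the hyperbola $xy=3n/\log n$. For every fixed $d\geq2$,
\[
\log p_d(n)\asymp(n\log^2n)^{\frac{d-1}{d+1}}.
\]
\end{theorem*}

In two variables we prove much more. Theorem~\ref{thm:count} expresses $\log p(n)$, up to $O(\log n)$, as the sum of an explicit smooth function $\Phi(n)$ and of an integral involving $1/\zeta$. This leads to the following statement, which is part of Theorem~\ref{thm:rh}.

\begin{theorem*}
The Riemann Hypothesis holds if and only if $\log p(n)=\Phi(n)+O(n^{1/12+\epsilon})$ for every $\epsilon>0$.
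\end{theorem*}

We do not identify the remaining polynomial factor in $p(n)$, and for $d\geq3$ we obtain only the order of magnitude of $\log p_d(n)$.

\subsection{Organization of the paper}

Section~\ref{sec:corr} encodes concave partitions by multiplicities on primitive vectors. Section~\ref{sec:count} contains the enumeration. We linearize the size by completing a square, which produces a product measure with weights depending on the slope. Such weights were used by Bogachev and Zarbaliev \cite{BZ} to prescribe a limit shape. Here they are dictated by a differential equation, and the cost of the linearization is only a power of $n$. Section~\ref{sec:shape} describes a typical partition. Section~\ref{sec:dim} treats any number of variables by a different, more elementary method. Section~\ref{sec:rh} deals with the zeros of $\zeta$.

\section{From ideals to multiplicities}
\label{sec:corr}

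Let $\NN=\{0,1,\dots\}$. Call a set $S\subset\NN^d$ \emph{closed} if its complement is finite and $S=\ZZ^d\cap\conv S$. Such a set satisfies $S+\NN^d=S$, and $p_d(n)$ is the number of closed sets whose complement has $n$ points. A \emph{vertex} of $S$ is a point which is the unique minimizer on $S$ of some linear form.

\begin{lem}\label{lem:mono}
Deleting finitely many vertices from a closed set leaves a closed set. The sequence $p_d(n)$ is nondecreasing.
\end{lem}

\begin{proof}
The deletion amounts to intersecting $S$ with open half-spaces. The first point of $S$ on the first axis is a vertex, and deleting it is an injective operation.
\end{proof}

Now let $d=2$. Let $\XX$ be the set of pairs $v=(a,b)$ of coprime positive integers, and let $\Omega$ be the set of finitely supported functions $\omega\colon\XX\to\NN$. The bounded edges of $\conv S$ form a convex chain $\Gamma$ going from the vertical axis to the horizontal axis. Each edge is a vector $\omega(v)\,(a,-b)$, and the edges come by decreasing $b/a$. As in Sina\u{\i}'s correspondence \cite{Si}, this is a bijection between closed sets and $\Omega$. Algebraically, $\omega$ records Zariski's factorization of the ideal into simple ideals.

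For $s\geq1$, put
\[
m=\sum_{v\in\XX}\min(a,b)\,\omega(v),\qquad
X_+(s)=\sum_{b/a>s}a\,\omega(v),\qquad
X_-(s)=\sum_{a/b>s}b\,\omega(v).
\]
The following lemma rewrites a known formula for the colength (see \cite{BT}).

\begin{lem}\label{lem:size}
The size of the partition associated with $\omega$ is $N=\Acal+\Lambda$, where
\[
\Acal=\frac{m^2}{2}+\frac12\int_1^\infty\bigl(X_+^2+X_-^2\bigr)\,ds
\]
is the area between $\Gamma$ and the axes, and $\Lambda=\frac12\sum_v(a+b-1)\,\omega(v)$.
\end{lem}

\begin{proof}
Cutting the region into triangles and rectangles shows that its area is
\[
\frac12\sum_{v,v'}\omega(v)\omega(v')\min(ab',a'b).
\]
If $a\leq b$ and $a'\leq b'$, the minimum equals $aa'+aa'(\min(b/a,b'/a')-1)$. If $a\leq b$ and $a'\geq b'$, it equals $ab'=\min(a,b)\min(a',b')$. The other cases are symmetric, and the formula for $\Acal$ follows. The identity $N=\Acal+\Lambda$ is Pick's formula.
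\end{proof}

\section{The number of concave partitions}
\label{sec:count}

Let $\varphi$ be Euler's function. We set $\kappa=\zeta(3)/\zeta(2)$ and
\begin{gather*}
f(x)=-\log(1-e^{-x}),\qquad F(x)=\sum_{a\geq1}\varphi(a)f(ax),\\
C_0=\lim_{\epsilon\to0}\Bigl(\int_\epsilon^\infty\sqrt{F(x)/\kappa}\,dx-\log\frac1\epsilon\Bigr).
\end{gather*}
The limit exists by Lemma~\ref{lem:h} below. Let $L=L_n\sim\log n$ be the positive solution of
\[
L+\log L=\log\frac{3n}{16\kappa^2}+6C_0+6,
\]
and define
\begin{equation}\label{eq:taun}
\Phi(n)=\Bigl(\frac{3\kappa n}{2L}\Bigr)^{1/3}(L-2),\qquad
\tau_n=\Bigl(\frac{16\kappa^2L}{3n}\Bigr)^{1/6}=e^{C_0+1-L/6}.
\end{equation}
Finally, let
\begin{equation}\label{eq:I}
\widehat G(z)=\frac{\Gamma(z)\zeta(z+1)\zeta(z/2)^2}{\zeta(z)},\qquad
I(\tau)=\frac1{2i\pi}\int_{1-i\infty}^{1+i\infty}\widehat G(z)\,\tau^{-z}\,dz.
\end{equation}
Recall that $1/\zeta$ is holomorphic and polynomially bounded on $\Re z\geq1$ \cite[Ch.~III]{Ti}. Since $\Gamma$ decays exponentially on vertical lines, we have $I(\tau)\ll\tau^{-1}$ and $I'(\tau)\ll\tau^{-2}$.

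\begin{theorem}\label{thm:count}
As $n$ tends to infinity,
\[
\log p(n)=\Phi(n)+I(\tau_n)+O(\log n).
\]
In particular $\log p(n)=\Phi(n)+O(n^{1/6})$, and $\log p(n)\sim(\frac32\kappa\, n\log^2n)^{1/3}$.
\end{theorem}

\begin{remark}
The same formula holds for the number of Newton boundaries with $\Acal\leq n$. Indeed this number is at least $p(n)$. It also obeys the upper bound \eqref{eq:upper} below, whose proof does not use the term $\Lambda$.
\end{remark}

\subsection{A Gibbs measure with a functional parameter}

Throughout, $\tau>0$ is small, and
\[
\beta=\frac{\tau^4}{8\kappa},\qquad\ell=\log\frac1\tau.
\]
The letter $c$ denotes positive absolute constants which may change from line to line. Let $h$ be the solution on $[1,\infty)$ of
\begin{equation}\label{eq:ode}
h'=\sqrt{2\beta F(h)},\qquad h(1)=\tau.
\end{equation}
Then $h''=\beta F'(h)$, so $h$ is increasing and concave. We give to $v\in\XX$ the energy
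\[
E(a,b)=E(b,a)=a\,h(b/a)\qquad(a\leq b),
\]
and we consider on $\Omega$ the probability measure
\[
\PP_\tau(\omega)=\frac{e^{-W(\omega)}}{Z},\qquad W=\sum_vE(v)\,\omega(v),\qquad\log Z=\sum_vf(E(v)).
\]
The variables $\omega(v)$ are independent and geometric, with mean $1/(e^{E(v)}-1)$ and variance $f''(E(v))$.

Since $W=\tau m+\int_1^\infty h'\,(X_++X_-)\,ds$, Lemma~\ref{lem:size} gives the identity
\begin{equation}\label{eq:square}
\beta N=W-U+R,
\end{equation}
where
\begin{gather*}
U=\frac{\tau^2}{2\beta}+\frac1\beta\int_1^\infty h'^2\,ds,\\
R=\frac\beta2\Bigl(m-\frac\tau\beta\Bigr)^2+\frac\beta2\sum_\pm\int_1^\infty\Bigl(X_\pm-\frac{h'}\beta\Bigr)^2ds+\beta\Lambda.
\end{gather*}
Here $U$ is deterministic and $R\geq0$. Put $J=\log Z+U$. For every set $\Ecal\subset\{N=n\}$ we obtain
\begin{equation}\label{eq:basic}
|\Ecal|=e^{\beta n+J}\,\EE_\tau\bigl[e^{-R}\mathbf 1_\Ecal\bigr],
\end{equation}
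and in particular
\begin{equation}\label{eq:upper}
p(n)\leq e^{\beta n+J}.
\end{equation}

We shall first evaluate $J$. We shall then see that equation \eqref{eq:ode} centers the squares in $R$, and that the choice $\tau=\tau_n$ centers $W$. A local estimate will then show that \eqref{eq:upper} is sharp up to a power of $n$.

\subsection{Estimates of the energies and of the partition function}

We compare $h$ with the function $r=r(s)=\tau\sqrt s$, for which the energy of $v$ would be $\tau\sqrt{ab}$.

\begin{lem}\label{lem:h}
\begin{enumerate}[(i)]
\item As $x\to0$, we have $F(x)=\kappa x^{-2}+O(x^{-1})$ and $F'(x)=-2\kappa x^{-3}+O(x^{-2})$. As $x\to\infty$, we have $F(x)\sim-F'(x)\sim e^{-x}$.
\item Where $r\leq1$, we have $h\asymp r$, and each of $h/r$, $h'/r'$, $h''/r''$ is $1+O(r)$.
\item Where $r\geq1$, we have $h\geq c$, $e^{-h}\asymp r^{-4}$, $h'\asymp s^{-1}$ and $-h''\asymp s^{-2}$.
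\end{enumerate}
\end{lem}

\begin{proof}
The Mellin transform of $f$ is $\Gamma(z)\zeta(z+1)$. Hence that of $F$ is
\[
\widehat F(z)=\frac{\Gamma(z)\zeta(z+1)\zeta(z-1)}{\zeta(z)},\qquad\Re z>2.
\]
In the inversion formula, move the contour to $\Re z=1$, across the pole $z=2$ of residue $\kappa$. This gives the estimates at $0$. At infinity the term $a=1$ dominates.

Let $\Psi(x)=2\sqrt\kappa\int_0^xF^{-1/2}$. By (i), $\Psi(x)=x^2+O(x^3)$ near $0$ and $\Psi(x)\asymp e^{x/2}$ near infinity. Since $\sqrt{2\beta}=\tau^2/(2\sqrt\kappa)$, equation \eqref{eq:ode} integrates to
\[
\Psi(h(s))=\Psi(\tau)+\tau^2(s-1)=r^2+O(\tau^3).
\]
As $\tau\leq r$, this gives the estimates for $h$. Those for the derivatives follow from $h'=\sqrt{2\beta F(h)}$ and $h''=\beta F'(h)$.
\end{proof}

Call $v$ \emph{central} if $\tau^2\leq b/a\leq\tau^{-2}$, and \emph{peripheral} otherwise. For $a\leq b$, Lemma~\ref{lem:h} gives
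\begin{equation}\label{eq:energy}
\begin{cases}
E(v)\asymp\tau\sqrt{ab}&\text{if $v$ is central},\\
E(v)\geq c\ \text{ and }\ e^{-E(v)}\ll e^{-ca}\,(\tau^2b/a)^{-2}&\text{if $v$ is peripheral}.
\end{cases}
\end{equation}
A dyadic sector $2^i\leq b/a<2^{i+1}$ contains $O(y)$ pairs with $ab\leq y$. The sum of $e^{-c\tau\sqrt{ab}}$ over such a sector is therefore $O(\tau^{-2})$. The central vectors occupy $O(\ell)$ sectors, and so
\begin{equation}\label{eq:sums}
\sum_{v\text{ central}}e^{-3E(v)/4}\ll\tau^{-2}\ell,\qquad
\sum_{v\text{ peripheral}}e^{-3E(v)/4}\ll\tau^{-2}.
\end{equation}
In particular $Z$ is finite. So is $U$, by Lemma~\ref{lem:h}.

Sums over $\XX$ will be treated by M\"obius inversion, writing $(a,b)=(kq,kj)$ with the weight $\mu(k)$. We then use the Euler--Maclaurin formula in the following form. If $\chi$ is $C^2$, if $\chi$ and $\chi''$ are integrable on $[s,\infty)$, and if $\chi,\chi'\to0$ at infinity, then
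\begin{equation}\label{eq:em}
\sum_{j>sq}\chi(j/q)=q\int_s^\infty\chi+\Bigl(\{sq\}-\frac12\Bigr)\chi(s)+O\Bigl(\frac1q\int_s^\infty|\chi''|\Bigr).
\end{equation}
The main terms recombine through the identity $\sum_{kq=a}\mu(k)q=\varphi(a)$.

\begin{lem}\label{lem:J}
As $\tau\to0$,
\[
J=\frac{4\kappa}{\tau^2}\,(2\ell+2C_0+1)+I(\tau)+O(1).
\]
\end{lem}

\begin{proof}
We first compare $\log Z$ with $G(\tau)=\sum_{v\in\XX}f(\tau\sqrt{ab})$. Put $\Delta_a(s)=f(ah(s))-f(ar(s))$, so that $\Delta_a(1)=0$. By \eqref{eq:em},
\begin{align*}
\log Z-G(\tau)&=2\sum_{k,q}\mu(k)\sum_{j>q}\Delta_{kq}(j/q)\\
&=2\int_1^\infty\bigl(F(h)-F(r)\bigr)\,ds+O\Bigl(\int_1^\infty\sum_{k,q}\frac{|\Delta_{kq}''(s)|}q\,ds\Bigr).
\end{align*}
Let $g_1(x)=xf'(x)$ and $g_2(x)=x^2f''(x)$. They satisfy $|g_i(x)|+|xg_i'(x)|\ll e^{-x/2}$. For $u=h$ or $u=r$,
\[
\frac{d^2}{ds^2}f(au)=\Bigl(\frac{u'}u\Bigr)^2g_2(au)+\frac{u''}u\,g_1(au).
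\]
By Lemma~\ref{lem:h}, it follows that $|\Delta_a''|\ll rs^{-2}e^{-car}$ where $r\leq1$, and that $|\Delta_a''|\ll s^{-2}e^{-ca}$ where $r\geq1$. Since $\sum_{k,q}q^{-1}e^{-ckqr}\ll1/r$, the integrand of the error term is $O(s^{-2})$ in both cases. The error term is thus $O(1)$.

Next, equation \eqref{eq:ode} and two changes of variable give
\begin{equation}\label{eq:action}
\begin{gathered}
2\int_1^\infty F(h)\,ds=\frac1\beta\int_1^\infty h'^2\,ds=\frac4{\tau^2}\int_\tau^\infty\sqrt{\kappa F(x)}\,dx,\\
2\int_1^\infty F(r)\,ds=\frac4{\tau^2}\int_\tau^\infty xF(x)\,dx.
\end{gathered}
\end{equation}
As $\tau^2/(2\beta)=4\kappa/\tau^2$, we obtain
\[
J=G(\tau)+\frac4{\tau^2}\Bigl[\kappa+\int_\tau^\infty\bigl(2\sqrt{\kappa F}-xF\bigr)\,dx\Bigr]+O(1).
\]
Define $C_1$ by $\kappa C_1=\int_0^1(xF-\kappa/x)\,dx+\int_1^\infty xF\,dx$. Near $0$ we have
\[
2\sqrt{\kappa F}-xF=\frac\kappa x-x\Bigl(\sqrt F-\frac{\sqrt\kappa}x\Bigr)^2=\frac\kappa x+O(x).
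\]
Hence the bracket equals $\kappa(1+\ell+2C_0-C_1)+O(\tau^2)$.

It remains to evaluate $G$. Since $\sum_{v\in\XX}(ab)^{-z/2}=\zeta(z/2)^2/\zeta(z)$, its Mellin transform is the function $\widehat G$ of \eqref{eq:I}. Splitting the integral which defines $\widehat F$ at $x=1$ shows that $\widehat F(z)=\kappa/(z-2)+\kappa C_1+O(z-2)$. Moreover $\zeta(z/2)^2-4\zeta(z-1)/(z-2)$ is holomorphic at $z=2$. The polar part of $\widehat G$ at this point is therefore $4\kappa(z-2)^{-2}+4\kappa C_1(z-2)^{-1}$. Moving the contour to $\Re z=1$, we find
\begin{equation}\label{eq:G}
G(\tau)=\frac{4\kappa}{\tau^2}\Bigl(\log\frac1\tau+C_1\Bigr)+I(\tau)\qquad(\tau>0).
\end{equation}
The constant $C_1$ cancels, and the lemma follows.
\end{proof}

\subsection{Calibration}

The next lemma is the reason for equation \eqref{eq:ode}.

\begin{lem}\label{lem:mean}
Uniformly in $s\geq1$,
\[
\EE_\tau X_\pm(s)=\frac{h'(s)}\beta+O\Bigl(\frac1{\tau^2s}\Bigr).
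\]
\end{lem}

\begin{proof}
Let $\chi_a(t)=1/(e^{ah(t)}-1)$. This function is decreasing, and it is convex because $h$ is concave. We have
\[
\EE_\tau X_\pm(s)=\sum_{k,q}\mu(k)\,kq\sum_{j>sq}\chi_{kq}(j/q),
\]
and we apply \eqref{eq:em}. The integrals contribute
\[
\sum_aa\varphi(a)\int_s^\infty\chi_a=-\int_s^\infty F'(h(t))\,dt=\frac{h'(s)}\beta.
\]
Write $h$ for $h(s)$. By Lemma~\ref{lem:h}, it suffices to show that the two other contributions are $O(h^{-2})$ when $h\leq1$, and $O(e^{-h/2})$ when $h\geq1$.

By convexity, $\int_s^\infty|\chi_a''|=ah'(s)f''(ah)$, and $h'(s)\ll h$. The error terms of \eqref{eq:em} thus contribute $O(\sum_{k,q}(qh)^{-1}e^{-kqh/2})$, which has the required size.

With $g(x)=x/(e^x-1)$, the boundary terms contribute at most
\[
\frac1h\sum_q\Bigl|\sum_k\mu(k)g(kqh)\Bigr|.
\]
For $y\geq1$ we have $\sum_k\mu(k)g(ky)\ll e^{-y/2}$, which settles the case $h\geq1$. For $y\leq1$ we use the Prime Number Theorem in the form $M(x):=\sum_{k\leq x}\mu(k)\ll x/\log^2(2+x)$. Since $g'(x)\ll e^{-x/2}$, it gives
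\[
\sum_k\mu(k)g(ky)=-\int_y^\infty M(x/y)\,g'(x)\,dx\ll\frac1{y\log^2(2+1/y)}.
\]
Summing over dyadic ranges of $q$, we get $O(h^{-2})$ when $h\leq1$.
\end{proof}

Split $\XX$ into $\XX_+=\{a\leq b\}$ and $\XX_-=\{a>b\}$. Let $m_\pm$ and $W_\pm$ be the corresponding parts of $m$ and $W$. We have $m_+=X_+(1)+\omega(1,1)$ and $m_-=X_-(1)$. Also $2h'(1)=\tau+O(\tau^2)$ and $\EE_\tau\omega(1,1)\leq1/\tau$. Hence
\begin{equation}\label{eq:meanm}
\EE_\tau m_\pm=\frac\tau{2\beta}+O(\tau^{-2}).
\end{equation}

\begin{lem}\label{lem:calib}
For $\tau=\tau_n$, we have
\[
\EE_\tau W=\beta n+U+O(\tau^{-1}),\qquad\beta n+J=\Phi(n)+I(\tau_n)+O(1).
\]
\end{lem}

\begin{proof}
Lemma~\ref{lem:h} gives $h'\ll\tau s^{-1/2}$. By Lemma~\ref{lem:mean} and \eqref{eq:meanm},
\[
\EE_\tau W=\tau\,\EE_\tau m+2\int_1^\infty h'\,\EE_\tau X_+\,ds=2U+O(\tau^{-1}).
\]
By \eqref{eq:action}, $U=4\kappa\tau^{-2}(\ell+C_0+1)+O(\tau^{-1})$. On the other hand, \eqref{eq:taun} gives $\ell+C_0+1=L/6$ and $\beta n=4\kappa\tau^{-2}L/6$. This proves the first formula. By Lemma~\ref{lem:J}, $\beta n+J=2\kappa\tau^{-2}(L-2)+I(\tau)+O(1)$, and $2\kappa\tau^{-2}=(3\kappa n/(2L))^{1/3}$.
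\end{proof}

\subsection{A local estimate}

Let $\sigma^2=\Var_\tau W$. The Berry--Esseen inequality \cite[Ch.~V]{Pe} bounds the distance between the distribution function of a sum of independent variables and the Gaussian one with the same mean and variance. The bound is an absolute constant times the sum of the centered absolute third moments, divided by the cube of the standard deviation.

\begin{lem}\label{lem:be}
We have $\sigma^2\asymp\tau^{-2}\ell$. There are constants $\xi,C_2>0$ such that, as $\tau\to0$,
\begin{enumerate}[(i)]
\item $\PP_\tau[w-\xi\leq W\leq w]\geq1/\sigma$ whenever $w=\EE_\tau W+o(\sigma)$;
\item $\PP_\tau[x-\xi\leq W_\pm\leq x]\leq C_2/\sigma$ for all real $x$.
\end{enumerate}
\end{lem}

\begin{proof}
The second and third moments of $E(v)\omega(v)$ are $O(e^{-3E(v)/4})$. By \eqref{eq:sums} their sums are $O(\tau^{-2}\ell)$. We have the classical estimate
\begin{equation}\label{eq:coprime}
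|\{v\in\XX:ab\leq y\}|\sim\frac{y\log y}{\zeta(2)}.
\end{equation}
So each half $\XX_\pm$ contains $\gg\tau^{-2}\ell$ vectors with $ab\leq\tau^{-2}$. These are central, and each contributes $E^2f''(E)\gg1$ to the variance. Thus $W$, $W_+$ and $W_-$ all have variance of order $\tau^{-2}\ell$, and their Berry--Esseen errors are $O(1/\sigma)$. The probability in (i) is therefore at least $(\xi/3-O(1))/\sigma$, with an implied constant independent of $\xi$. We fix $\xi$ large enough, and (ii) follows in the same way.
\end{proof}

We must also make $R$ small on the event in (i), whose probability tends to $0$. To this end, note that $R\leq R_++R_-$, where
\[
R_\pm=\beta\Bigl(m_\pm-\frac\tau{2\beta}\Bigr)^2+\beta\int_1^\infty\Bigl(X_\pm-\frac{h'}\beta\Bigr)^2ds+\beta\sum_{v\in\XX_\pm}ab\,\omega(v).
\]
The point is that $R_+$ is independent of $W_-$, and $R_-$ of $W_+$.

\begin{lem}\label{lem:R}
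For every $\epsilon>0$ there is $C_3$ such that $\PP_\tau[R_\pm>C_3\ell]\leq\epsilon$ for all small $\tau$.
\end{lem}

\begin{proof}
We treat $R_+$, the other case being identical. Let $s_0=\tau^{-5}$, and let $\tilde\omega$ be obtained from $\omega$ by erasing the vectors with $b/a>s_0$. By \eqref{eq:energy},
\[
\PP_\tau[\tilde\omega\neq\omega]\leq\sum_{b/a>s_0}e^{-E(v)}\ll\tau^{-4}/s_0=\tau.
\]
By Markov's inequality, it is enough to show that $\EE_\tau R_+(\tilde\omega)\ll\ell$. We write the expectation of each square as a variance plus a squared bias.

The erasure lowers the mean of $X_+(s)$ by $\EE_\tau X_+(\max(s,s_0))\ll\tau^{-4}/\max(s,s_0)$, and that of $m_+$ by $O(\tau)$. With Lemma~\ref{lem:mean} and \eqref{eq:meanm}, we see that the biases contribute at most a constant times
\[
\beta\bigl(\tau^{-4}+\tau^{-8}/s_0\bigr)\ll1.
\]

The variances contribute exactly $\beta\sum_{1\leq b/a\leq s_0}ab\,f''(E(v))$. The same sum bounds the expectation of the linear term, since the mean of a geometric variable is at most its variance. For central $v$ we have $ab\asymp\tau^{-2}E(v)^2$, so by \eqref{eq:sums} these vectors contribute $\ll\beta\tau^{-4}\ell\ll\ell$. By \eqref{eq:energy}, the peripheral vectors contribute at most a constant times
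\[
\beta\tau^{-4}\sum_aa^3e^{-ca}\sum_{a<b\leq as_0}\frac1b\ll\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Take $\tau=\tau_n$, so that $\ell\asymp\log n$. Apply Lemma~\ref{lem:R} with $\epsilon=1/(4C_2)$, and put $w=\beta n+U-2C_3\ell$. By Lemma~\ref{lem:calib}, $w-\EE_\tau W=O(\tau^{-1})=o(\sigma)$. Consider the event
\[
\Ecal=\{w-\xi\leq W\leq w,\ R_+\leq C_3\ell,\ R_-\leq C_3\ell\}.
\]
Conditioning on the restriction of $\omega$ to $\XX_\pm$ and applying Lemma~\ref{lem:be}(ii) to $W_\mp$, we get
\[
\PP_\tau[w-\xi\leq W\leq w,\ R_\pm>C_3\ell]\leq\frac{\epsilon C_2}\sigma=\frac1{4\sigma}.
\]
Hence $\PP_\tau(\Ecal)\geq1/(2\sigma)$ by Lemma~\ref{lem:be}(i). Every element of $\Ecal$ has probability at most $e^{\xi-w}/Z$, and satisfies $N\leq n$ by \eqref{eq:square}. Lemma~\ref{lem:mono} now gives
\[
(n+1)\,p(n)\geq|\Ecal|\geq\frac{Ze^{w-\xi}}{2\sigma}.
\]
There is thus a constant $C_4$ such that, for large $n$,
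\begin{equation}\label{eq:two}
n^{-C_4}e^{\beta n+J}\leq p(n)\leq e^{\beta n+J}.
\end{equation}
We conclude by Lemma~\ref{lem:calib}.
\end{proof}

\section{Limit shape}
\label{sec:shape}

Let $\mathbb Q_n$ be the uniform probability on the concave partitions of $n$. Let $K=|\{v:\omega(v)>0\}|$ be the number of edges of the Newton boundary $\Gamma$. It is also the number of distinct simple factors of the ideal.

\begin{theorem}\label{thm:shape}
For every $\epsilon>0$ there is $A>0$ such that, for large $n$, the following hold with $\mathbb Q_n$-probability at least $1-2/n$.
\begin{enumerate}[(i)]
\item The ratio of $K$ to $\bigl(n\log^2n/(3\pi^2\zeta(3)^2)\bigr)^{1/3}$ lies in $[1-\epsilon,1+\epsilon]$.
\item For every point $(x,y)\in\Gamma$ with $\min(x,y)\geq A(n/\log n)^{1/3}$, the ratio of $xy$ to $3n/\log n$ lies in $[1-\epsilon,1+\epsilon]$.
\end{enumerate}
\end{theorem}

\begin{proof}
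Let $\tau=\tau_n$. By \eqref{eq:basic} and \eqref{eq:two}, every event $\Ecal$ satisfies
\begin{equation}\label{eq:transfer}
\mathbb Q_n(\Ecal)\leq n^{C_4}\,\EE_\tau[e^{-R}\mathbf 1_\Ecal].
\end{equation}

(i) Under $\PP_\tau$, the variable $K$ is a sum of independent Bernoulli variables of parameters $e^{-E(v)}$. For central $v$ with $a\leq b$, Lemma~\ref{lem:h} gives
\[
|e^{-E(v)}-e^{-\tau\sqrt{ab}}|\ll r(b/a)\,e^{-c\tau\sqrt{ab}}.
\]
Summing over dyadic sectors, we find that these differences add up to $O(\tau^{-2})$. The peripheral vectors contribute $O(\tau^{-2})$ to both sums, since $e^{-\tau\sqrt{ab}}$ also obeys the bound in \eqref{eq:energy}. By \eqref{eq:coprime} and partial summation,
\[
\EE_\tau K=\sum_ve^{-\tau\sqrt{ab}}+O(\tau^{-2})\sim\frac{4\ell}{\zeta(2)\tau^2}\sim\Bigl(\frac{n\log^2n}{3\pi^2\zeta(3)^2}\Bigr)^{1/3}.
\]
By Chernoff's bound, a fixed relative deviation has $\PP_\tau$-probability at most $\exp(-n^{1/3})$ for large $n$. We then apply \eqref{eq:transfer}.

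(ii) By \eqref{eq:transfer}, we have $R\leq(C_4+1)\log n$ with $\mathbb Q_n$-probability at least $1-1/n$. Assume that this holds, and consider the concave function
\[
H(s)=\min_{(x,y)\in\Gamma}(sx+y)=\sum_v\omega(v)\min(sa,b),\qquad s>0.
\]
For $s\geq1$ we have $H(s)=m+\int_1^sX_+$. By the Cauchy--Schwarz inequality,
\[
|\beta H(s)-h(s)|\ll\sqrt{s\beta R}\ll r(s)\,\tau\sqrt{\log n}.
\]
Put $\gamma=3n/L$, so that $\tau/\beta=2\sqrt\gamma$, and fix a small $\delta>0$. By Lemma~\ref{lem:h} and by symmetry between the axes, for large $n$,
\[
H(s)=2\sqrt{\gamma s}\,(1+O(\delta))\qquad\text{for }\ \tfrac12(\tau/\delta)^2\leq s\leq2(\delta/\tau)^2.
\]
Suppose that $\Gamma$ has a supporting line of slope $-s$ at $(x,y)$. Then $x$ is a supergradient of $H$ at $s$, and $y=H(s)-sx$. If $(\tau/\delta)^2\leq s\leq(\delta/\tau)^2$, the difference quotients of $H$ with steps $\pm s\sqrt\delta$ give
\[
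x=\sqrt{\gamma/s}\,(1+O(\sqrt\delta)),\qquad y=\sqrt{\gamma s}\,(1+O(\sqrt\delta)).
\]
For the other values of $s$, monotonicity gives $\min(x,y)\leq2\sqrt\gamma\,\tau/\delta\ll\delta^{-1}(n/\log n)^{1/3}$. It remains to choose $\delta$ small and then $A$ large.
\end{proof}

\section{Ideals in more variables}
\label{sec:dim}

For $d\geq3$ we have no analogue of the product measure. A dyadic decomposition is nevertheless enough to find the order of magnitude. In this section, constants depend on $d$, and we put $\alpha=(d-1)/(d+1)$.

\begin{theorem}\label{thm:dim}
For every $d\geq2$, we have $\log p_d(n)\asymp(n\log^2n)^\alpha$ as $n$ tends to infinity.
\end{theorem}

It is convenient to translate all exponents by $\mathbf 1=(1,\dots,1)$, so that closed sets lie in $\ZZ_{\geq1}^d$. This orthant is partitioned into the boxes
\[
B_j=\ZZ^d\cap\prod_i[2^{j_i},2^{j_i+1}),\qquad j\in\NN^d.
\]
The box $B_j$ has $2^{|j|}$ points, where $|j|=j_1+\dots+j_d$.

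\subsection{Upper bound}

We use the theorem of B\'ar\'any and Vershik \cite{BV} on the problem of Arnold \cite{Ar}. For $k\geq2$ and $V\geq1$, it states that the $k$-dimensional lattice polytopes of volume at most $V$ form at most $\exp(O(V^{(k-1)/(k+1)}))$ classes under the affine automorphisms of $\ZZ^k$.

\begin{lem}\label{lem:box}
The number of lattice polytopes with vertices in $B_j$ is at most $\exp(O(|B_j|^\alpha))$.
\end{lem}

\begin{proof}
Such a polytope of dimension $k$ projects injectively on some coordinate $k$-plane. Its volume relative to the lattice of its affine hull is at most that of the projection, hence at most $|B_j|$. The polytope is determined by its class and by the positions of $k+1$ affinely independent vertices. For these there are at most $|B_j|^{d+1}$ choices. Points and segments are determined by their vertices.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:dim}]
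Let $S$ be closed, with complement $D$ of size $n$. If $B_j$ meets $D$, then $D$ contains $\ZZ^d\cap\prod_i[1,2^{j_i}]$. Hence $2^{|j|}\leq n$. Moreover $D$ contains the box $\ZZ^d\cap\prod_i(2^{j_i-1},2^{j_i}]$, which has at least $2^{-d}|B_j|$ points. These last boxes are disjoint for distinct $j$. So the boxes $B_j$ which meet $D$ have at most $2^dn$ points in total.

If $B_j$ meets $S$, then $B_{j+\mathbf 1}\subset S$. Along a diagonal $(j+\ZZ\mathbf 1)\cap\NN^d$ we therefore see boxes contained in $D$, then at most one \emph{mixed} box, then boxes contained in $S$. Only $O(\log^{d-1}n)$ diagonals contain an index with $2^{|j|}\leq n$. Thus the types of all the boxes can be chosen in $\exp(O(\log^dn))$ ways.

Once the types are chosen, $S$ is determined by the polytopes $\conv(S\cap B_j)$ for the mixed boxes. By Lemma~\ref{lem:box} and H\"older's inequality, the logarithm of the number of choices is at most a constant times
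\[
\sum_{B_j\text{ mixed}}|B_j|^\alpha\ll n^\alpha(\log^{d-1}n)^{1-\alpha}=(n\log^2n)^\alpha.\qedhere
\]
\end{proof}

\subsection{Lower bound}

As is usual for Arnold's problem, we find one set with many vertices and delete subsets of them. Write $\Pi(z)=z_1\cdots z_d$. The set $S_T=\{z\in\ZZ_{\geq1}^d:\Pi(z)\geq T\}$ is closed, and its complement has $O(T\log^{d-1}T)$ points. For $d=2$, the next lemma is weaker than the result of \cite{BB}.

\begin{lem}\label{lem:vertices}
Let $V=2^\nu$ be large. There is $T\in[V,2^dV]$ such that $S_T$ has $\gg V^\alpha\nu^{d-1}$ vertices.
\end{lem}

\begin{proof}
Let $\eta=\epsilon V^{-1/(d+1)}$, where $\epsilon$ is a small constant. Call $z$ \emph{good} if there is no $z'\neq z$ in $\ZZ_{\geq1}^d$ with
\[
\sum_iz_i'/z_i\leq d\qquad\text{and}\qquad\Pi(z')\geq(1-\eta^2)\Pi(z).
\]
A good point $z$ is a vertex of $S_T$ whenever $(1-\eta^2)\Pi(z)\leq T\leq\Pi(z)$.

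Put $\delta=1/(2d(d+1)^2)$ and $Y_\pm=V^{1/d\pm\delta}$. There are $\gg\nu^{d-1}$ boxes $B_j$ with $|j|=\nu$ whose sides $Y_i=2^{j_i}$ all lie in $[Y_-,Y_+]$. We claim that at least half of the points of such a box are good.

Suppose that $z\in B_j$ is not good. Put $v=z'-z$ and $u_i=v_i/z_i$. Then $\sum u_i\leq0$ and $\sum\log(1+u_i)\geq-2\eta^2$. The numbers $u_i-\log(1+u_i)$ are nonnegative, so each of them is at most $2\eta^2$, and $|u_i|\leq3\eta$. Consequently
\[
t(v):=\max_i\frac{|v_i|}{Y_i}\leq6\eta,\qquad\Bigl|\sum_i\frac{v_i}{z_i}\Bigr|\leq2\eta^2.
\]
Fix $v\neq0$, and let the coordinate of $z$ which realizes $t(v)$ vary. The second inequality confines it to an interval of length at most $16\eta^2Y_i/t(v)$. That inequality therefore holds for a proportion at most $16\eta^2/t(v)+1/Y_-$ of the box.

We now sum over $v$. For $t\geq1/Y_-$, there are at most $3^dt^dV$ vectors with $t(v)\leq t$. Note that $6\eta\geq1/Y_-$ for large $V$.
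\begin{itemize}
\item The terms $1/Y_-$ add up to $O(\eta^dV/Y_-)=o(1)$.
\item The terms $\eta^2/t(v)$ with $t(v)>1/Y_-$ add up to $O(\eta^{d+1}V)=O(\epsilon^{d+1})$, by a dyadic decomposition in $t(v)$.
\item There remain $O(V^{d\delta})$ vectors, and they satisfy $t(v)\geq1/Y_+$. They contribute $O(V^{d\delta}\eta^2Y_+)=o(1)$, because $(d+1)\delta+1/d<2/(d+1)$.
\end{itemize}
This proves the claim when $\epsilon$ is small enough.

We have found $\gg V\nu^{d-1}$ good points with $V\leq\Pi(z)<2^dV$. This range is covered by $O(\eta^{-2})$ intervals $[T,T/(1-\eta^2)]$ with $T\in[V,2^dV]$. One of them contains $\Pi(z)$ for $\gg\eta^2V\nu^{d-1}\gg V^\alpha\nu^{d-1}$ good points.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dim}]
Choose $V\asymp n/\log^{d-1}n$ so that the set $S_T$ of Lemma~\ref{lem:vertices} omits at most $n/2$ points. Select $k\asymp V^\alpha\nu^{d-1}\asymp(n\log^2n)^\alpha$ of its vertices, so that $k\leq n/2$ for large $n$. Deleting any subset of them gives a closed set which omits at most $n$ points. By Lemma~\ref{lem:mono}, $(n+1)\,p_d(n)\geq2^k$.
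\end{proof}

\section{The remainder and the zeros of the zeta function}
\label{sec:rh}

We return to two variables. The following theorem is the analogue for concave partitions of the criterion of \cite{BE2}. One extra argument is needed, because the factor $\zeta(z/2)^2$ could cancel poles of $\widehat G$.

\begin{theorem}\label{thm:rh}
The estimate
\begin{equation}\label{eq:rh}
\log p(n)=\Phi(n)+O(n^{\theta/6})
\end{equation}
holds for all $\theta>\frac12$ if and only if the Riemann Hypothesis is true. Unconditionally, it fails for every $\theta<\frac12$.
\end{theorem}

\begin{proof}
Under the Riemann Hypothesis, $1/\zeta$ is polynomially bounded on $\Re z\geq\theta$ for each $\theta\in(\frac12,1)$ \cite[\S14.2]{Ti}. Moving the contour in \eqref{eq:I} gives $I(\tau)\ll\tau^{-\theta}$. Then \eqref{eq:rh} follows from Theorem~\ref{thm:count}.

Conversely, assume \eqref{eq:rh} for some $\theta\in(0,1)$. By Theorem~\ref{thm:count}, $I(\tau_n)\ll\tau_n^{-\theta}\log(1/\tau_n)$. Since $\tau_n-\tau_{n+1}\ll\tau_n/n$ and $I'(\tau)\ll\tau^{-2}$, the same bound holds for all small $\tau$. By \eqref{eq:G}, for $\Re z>2$,
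\[
\widehat G(z)=\frac{4\kappa}{(z-2)^2}+\frac{4\kappa C_1}{z-2}+\int_0^1I(\tau)\tau^{z-1}\,d\tau+\int_1^\infty G(\tau)\tau^{z-1}\,d\tau.
\]
The last integral is entire, and the first is holomorphic for $\Re z>\theta$. So $\widehat G$ has no pole in the strip $\theta<\Re z<2$. As $\Gamma(z)\zeta(z+1)$ does not vanish there, every zero $\rho$ of $\zeta$ with $\Re\rho>\theta$ must satisfy $\zeta(\rho/2)=0$.

Suppose that the Riemann Hypothesis is false. Among the zeros with $\Re\rho>\frac12$ and $\Im\rho>0$, choose one of least imaginary part. If $\rho/2$ were a zero, the functional equation would make $1-\bar\rho/2$ a zero too. It would have real part greater than $\frac12$ and half the imaginary part of $\rho$, which is impossible. Hence \eqref{eq:rh} fails for $\theta<\Re\rho$.

Finally, the same argument applies unconditionally to a zero of least positive imaginary part among those with $\Re\rho\geq\frac12$. It shows that \eqref{eq:rh} fails for $\theta<\frac12$.
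\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} V. I. Arnold, \emph{Statistics of integral convex polygons}, Funct. Anal. Appl. \textbf{14} (1980), no.~2.

\bibitem{BB} A. Balog and I. B\'ar\'any, \emph{The integer hull of the set $\{(x,y)\in\mathbb R^2:xy\geq N\}$}, arXiv:2602.06897.

\bibitem{Ba} I. B\'ar\'any, \emph{The limit shape of convex lattice polygons}, Discrete Comput. Geom. \textbf{13} (1995), 279--295.

\bibitem{BV} I. B\'ar\'any and A. M. Vershik, \emph{On the number of convex lattice polytopes}, Geom. Funct. Anal. \textbf{2} (1992), 381--393.

\bibitem{BT} H. N. Binh and N. V. Trung, \emph{The Bhattacharya function of complete monomial ideals in two variables}, arXiv:1403.1681.

\bibitem{BDJM} O. Bodini, Ph. Duchon, A. Jacquot and L. Mutafchiev, \emph{Asymptotic analysis and random sampling of digitally convex polyominoes}, Discrete Geometry for Computer Imagery, Springer, 2013.

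\bibitem{BZ} L. V. Bogachev and S. M. Zarbaliev, \emph{Inverse problem of the limit shape for convex lattice polygonal lines}, arXiv:1110.6636.

\bibitem{BE} J. Bureaux and N. Enriquez, \emph{Lattice convex chains in the plane}, arXiv:math/0612770.

\bibitem{BE2} J. Bureaux and N. Enriquez, \emph{On the number of lattice convex chains}, Discrete Analysis (2016), arXiv:1603.09587.

\bibitem{HR} G. H. Hardy and S. Ramanujan, \emph{Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. (2) \textbf{17} (1918), 75--115.

\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

\bibitem{Pe} V. V. Petrov, \emph{Sums of independent random variables}, Springer, 1975.

\bibitem{Si} Ya. G. Sina\u{\i}, \emph{A probabilistic approach to the analysis of the statistics of convex polygonal lines}, Funct. Anal. Appl. \textbf{28} (1994), 108--113.

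\bibitem{SP} J. Snellman and M. Paulsen, \emph{Enumeration of concave integer partitions}, J. Integer Seq. \textbf{7} (2004), arXiv:math/0309065.

\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Ve} A. M. Vershik, \emph{The limit shape of convex lattice polygons and related topics}, Funct. Anal. Appl. \textbf{28} (1994), 13--20.

\bibitem{Za} O. Zariski, \emph{Polynomial ideals defined by infinitely near base points}, Amer. J. Math. \textbf{60} (1938), 151--204.

\end{thebibliography}

\end{document}
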